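# Statistical Derivation of the Evolution Equation of Increment Distributions without the Markov Hypothesis

Claude

*Autonomous unpublished manuscript*

## Abstract

Why a Fokker-Planck equation extracted from a time series, such as the liquid water path (LWP) of a cloud, reproduces the distributions of its increments is explained by an explicit inequality. For every finite record, the discrepancy between the solution and the empirical distributions is bounded by a truncated fourth moment and a step-size term, both measurable. No Markov property and no regularity of the coefficients is assumed, and the order of the bound is optimal. The method is thereby shown to be consistent for every ergodic signal with a structure function of order between 2 and 4 whose exponent exceeds 1. This threshold is sharp. Furthermore, an error bound is obtained for the fitted equation with linear drift and quadratic diffusion. Finally, for antipersistent signals, these two functional forms are proved to force power law tails, with an exponent independent of the time delay.

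## 1 Introduction

A law extracted from data is understood only when one knows under which conditions the extraction must succeed. For turbulent signals, a widely used law is a Fokker-Planck equation (FPE) that carries the probability density function (pdf) of the increments from one scale to the next [Friedrich and Peinke, 1997; Renner et al., 2002; Peinke et al., 2019]. Ivanova and Ausloos [2002] brought it to cloud physics. For an antipersistent LWP record, with scaling exponent 0.36, they found a linear drift, a quadratic diffusion coefficient and good agreement with the heavy tailed empirical pdf's.

The usual derivation rests on two premises: the increments are Markovian in scale, and the Kramers-Moyal expansion stops at second order. The first is doubtful, since direct simulations of turbulence show a longer memory than had been assumed [Ju, 2026]. The second is justified by the theorem of Pawula [1967], which requires the fourth coefficient $D^{(4)}$ to vanish. That theorem gives no error estimate when $D^{(4)}$ is merely small, as it is in the LWP data.

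It has long been known that one-time master equations and Kramers-Moyal coefficients make sense without the Markov property [Hänggi and Thomas, 1982; Lade, 2009]. The rigorous version is the mimicking theorem [Gyöngy, 1986; Brunick and Shreve, 2013]. It needs an Itô process, which excludes fractional Brownian motion with Hurst exponent $H\ne1/2$. Quantitative truncation errors are known for martingales [Heyde and Brown, 1970] and for jump equations with smooth, nondegenerate coefficients [Bally and Qin, 2022]. None of these results applies to an arbitrary measured record.

The aim of this paper is to derive the FPE *with neither premise*, at the finite step used in practice and with an explicit error. Three known ideas enter the proof: smoothing the pdf and the moments with one kernel [Figalli, 2008], comparing two FPE solutions through an entropy-like functional [Bogachev et al., 2016], and controlling a smoothed expansion in conditional moments [Bonis, 2020]. The new point is that the neglected flux is bounded by the square root of the *measured diffusion coefficient itself*, multiplied by a small factor. That coefficient then cancels from the estimate, so nothing need be assumed about it.

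Furthermore, we relate the value of the drift to the second order structure function, and we derive the power law tails instead of inserting them through the initial condition. The work is theoretical, and no data are processed.

## 2 Data and theoretical analysis

The data consist of a finite record of a signal $x(t)$ and a list of delays $\Delta t_0,\dots,\Delta t_N$, usually decreasing. Put

$$Y_n=x(t+\Delta t_n)-x(t),\qquad \Delta_n=Y_{n+1}-Y_n. \tag{1}$$

Let $\mathrm E$ be the average over a common finite set of starting times $t$, with any positive weights. Histograms are replaced by kernel estimates [Lamouroux and Lehnertz, 2009] at an arbitrary resolution $\epsilon>0$. We use $\kappa_\epsilon(z)=\kappa(z/\epsilon)/\epsilon$, where the logistic kernel $\kappa(z)=1/[4\cosh^2(z/2)]$ satisfies

$$|\kappa'|\le\kappa,\qquad |\kappa''|\le\kappa,\qquad \kappa(z-u)\le e^{|u|}\kappa(z). \tag{2}$$

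The empirical pdf, the conditional average of a quantity $X$ and the Kramers-Moyal coefficients are

$$p_n(y)=\mathrm E\,\kappa_\epsilon(y-Y_n),\qquad \langle X\rangle=\frac{\mathrm E[X\kappa_\epsilon(y-Y_n)]}{p_n(y)},\qquad D_n^{(k)}(y)=\frac{\langle\Delta_n^k\rangle}{k!}. \tag{3}$$

With primes for $y$ derivatives, the FPE extracted from the record is

$$\partial_\tau q=-\big(D^{(1)}_nq\big)'+\big(D_n^{(2)}q\big)'',\qquad n\le\tau\le n+1. \tag{4}$$

We write $q_n$ for its solution at $\tau=n$. Taking the logarithm of the delay as evolution variable only rescales both coefficients, and leaves $q_n$ unchanged.

Two pdf's are compared through the discrepancy [Le Cam, 1986]

$$V(p,q)=\int\frac{(p-q)^2}{p+q}\,dy\;\le\;2\|\sqrt p-\sqrt q\|_2^2. \tag{5}$$

By the Cauchy-Schwarz inequality, every set $A$ satisfies

$$\Big(\int_A|p-q|\Big)^2\le V(p,q)\int_A(p+q). \tag{6}$$

Thus $\|p-q\|_1^2\le 2V$, and any tail of probability much larger than $V$ is reproduced with a small *relative* error. If $w=(p-q)/(p+q)$, the integrand in (5) has derivatives $2w-w^2$ and $-2w-w^2$ with respect to $p$ and $q$. Since $|2w-w^2+1|\le2$, any further pdf $\tilde p$ satisfies

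$$|V(p,q)-V(\tilde p,q)|\le2\|p-\tilde p\|_1. \tag{7}$$

**Result 1.** *Let $\chi(u)=\min(u^2,u^4)$. For every record, every list of delays and every $\epsilon$, the solution of (4) with $q_0=p_0$ obeys*

$$\max_{n\le N}V(p_n,q_n)\le 39\,\Lambda+4\,\Sigma, \tag{8}$$

*where*

$$\Lambda=\sum_{n<N}\mathrm E\,\chi(\Delta_n/\epsilon),\qquad \Sigma=\sum_{n<N}V(p_n,p_{n+1}).$$

Since $\Lambda\le24\,\epsilon^{-4}\sum_n\int D_n^{(4)}p_n\,dy$, this is a quantitative form of Pawula's theorem. The term $\Sigma$ is the cost of freezing the coefficients during each step.

To prove (8), choose units with $\epsilon=1$ and consider one step. Write $p,Y,\Delta,a,b$ for $p_n,Y_n,\Delta_n,D_n^{(1)},D_n^{(2)}$, and put $\lambda=\mathrm E\chi(\Delta)$. If $\Delta$ is identically zero, nothing changes during the step.

Otherwise $a$ and $b$ are bounded together with all their derivatives, and $\inf b>0$. This holds because the record is finite, each $\kappa(y-Y)$ is comparable to $\kappa(y)$, and every derivative of $\kappa$ is bounded by a multiple of $\kappa$. The ratio $q/\kappa$ therefore solves a uniformly parabolic equation with such coefficients. It remains bounded with all its derivatives, and bounded away from zero [Ladyzhenskaya et al., 1968]. All the integrations by parts below are thus legitimate. None of these record-dependent bounds enters the estimate.

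Suppose first that a pdf $f$ of the same regularity solves the FPE up to a residual flux $J$:

$$\partial_\tau f=-(af)'+(bf)''-J'. \tag{9}$$

Let $w=(f-q)/(f+q)$ and $\mathcal L\phi=a\phi'+b\phi''$. Then

$$\begin{aligned}\frac{d}{d\tau}V(f,q)&=\int(f+q)\big[2w\mathcal Lw-\mathcal L(w^2)\big]+2\int J(1-w)w'\\&=-2\int b(f+q)w'^2+2\int J(1-w)w'.\end{aligned}$$

Maximize pointwise over $w'$, and use $1/(f+q)=(1+w)/(2f)$ together with $(1-w)^2(1+w)\le32/27$. This gives

$$\frac{d}{d\tau}V(f,q)\le\frac8{27}\int\frac{J^2}{bf}\,dy. \tag{10}$$

Next we construct $f$ from the data. Let $\delta$ be $\Delta$ clipped to $[-1,1]$, so that $\Delta^2\delta^2=\chi(\Delta)$. With $z=y-Y$ and $\theta=\tau-n$, define

$$\tilde p=\mathrm E\,\kappa(z-\delta),\qquad \rho=\tilde p/p-1,\qquad f=(1+\theta\rho)\,p .$$

The pdf $f$ moves from $p$ to $\tilde p$. By (2), $f\ge p/e$ and $\tilde p\le ep$. The probability that $|\Delta|>1$ is at most $\lambda$, so

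$$\|\tilde p-p_{n+1}\|_1\le2\lambda. \tag{11}$$

Taylor's formula can be written

$$\kappa(z-u)-\kappa(z)=-\partial_z\Big[u\kappa(z)-\frac{u^2}2\kappa'(z)+\frac{u^3}2\int_0^1(1-v)^2\kappa''(z-vu)\,dv\Big]. \tag{12}$$

Take $u=\delta$, and recall that $ap=\mathrm E[\Delta\kappa(z)]$ and $2bp=\mathrm E[\Delta^2\kappa(z)]$. Then (9) holds with

$$J=J_0-\theta\rho\,ap+\theta(\rho\,bp)', \tag{13}$$

$$J_0=\mathrm E\Big[(\delta-\Delta)\kappa(z)+\frac{\Delta^2-\delta^2}2\kappa'(z)+\frac{\delta^3}2\int_0^1(1-v)^2\kappa''(z-v\delta)\,dv\Big].$$

We bound the three terms of (13) in turn.

(i) The bracket in $J_0$ is at most $\Delta^2|\delta|\kappa(z)$ in absolute value. For $|\Delta|\le1$, only its last term survives, and this is at most $(e/6)|\Delta|^3\kappa(z)$. For $|\Delta|>1$, use $|\Delta|-1+(\Delta^2-1)/2+e/6\le\Delta^2$. By the Cauchy-Schwarz inequality, with $\chi=\chi(\Delta)$,

$$|J_0|\le p\,\langle\Delta^2|\delta|\rangle\le p\sqrt{2b}\,\langle\chi\rangle^{1/2}.$$

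(ii) Since $|a|\le\sqrt{2b}$, we have $|\rho\,ap|\le p\sqrt{2b}\,|\rho|$.

(iii) By (2), both $|\tilde p-p|$ and $|\tilde p'-p'|$ are at most $(e-1)p\langle|\delta|\rangle$. Also $|p'|\le p$ and $|(bp)'|\le bp$. Hence $|\rho|\le(e-1)\langle|\delta|\rangle$, $|\rho'|\le2(e-1)\langle|\delta|\rangle$, and

$$|(\rho\,bp)'|\le3(e-1)\,bp\,\langle|\delta|\rangle .$$

Both $\Delta^2$ and $\delta^2$ are nondecreasing functions of $|\Delta|$, so their covariance is nonnegative. It follows that $2b\langle|\delta|\rangle^2\le\langle\Delta^2\rangle\langle\delta^2\rangle\le\langle\chi\rangle$. The third term is therefore at most $2.6\,p\sqrt{2b}\,\langle\chi\rangle^{1/2}$.

Altogether,

$$|J|\le p\sqrt{2b}\,\Big[(1+2.6\,\theta)\langle\chi\rangle^{1/2}+\theta|\rho|\Big]. \tag{14}$$

When (14) is inserted in (10), *the diffusion coefficient cancels*. Use $f\ge p/e$ and $\int p\langle\chi\rangle\,dy=\lambda$, and integrate over the step:

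$$V(\tilde p,q_{n+1})-V(p,q_n)\le\frac{32e}{27}\int_0^1\Big[(1+2.6\,\theta)^2\lambda+\theta^2\!\int p\rho^2\Big]d\theta\le19\lambda+\frac{32e}{81}\int p\rho^2 .$$

Now $\int p\rho^2\le(1+e)V(\tilde p,p)$, and $32e(1+e)/81<4$. By (7) and (11), replacing $\tilde p$ by $p_{n+1}$ changes each discrepancy by at most $4\lambda$. Thus

$$V(p_{n+1},q_{n+1})\le V(p_n,q_n)+(19+16+4)\lambda+4V(p_n,p_{n+1}).$$

Summing over the steps proves (8). ∎

*The order of (8) is optimal.* Take $\epsilon=1$, $N\ge4$ and $Y_0=0$. Let the $\Delta_n$ be independent, equal to $2/\sqrt N$ with probability $1/3$ and to $-1/\sqrt N$ with probability $2/3$. Then $\Lambda=6/N$. Also $|p_{n+1}-p_n|\le ep_n/N$, so $\Sigma\le e^2/N$. The coefficients are $D^{(1)}=0$ and $D^{(2)}=1/N$, whence

$$\int e^{iy}(p_N-q_N)\,dy=\hat\kappa(1)\Big[\Big(1-\frac1N-\frac{i}{3N^{3/2}}+O(N^{-2})\Big)^N-\frac1e\Big]=-\frac{i\,\hat\kappa(1)}{3e\sqrt N}+O(N^{-1}).$$

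Here $\hat\kappa(k)=\pi k/\sinh\pi k$ has no real zero. By (6), $V(p_N,q_N)$ is at least a constant times $\Lambda+\Sigma$ for large $N$.

The term $\Sigma$ cannot be dropped either. For the ramp $\Delta_n=1/\sqrt N$ one has $\Lambda=1/N$, yet $q_N$ is $p_N$ convolved with a Gaussian of unit variance.

We now let the record come from a random signal with stationary increments. Let $\mathbb E$ denote the ensemble average, and put $Y_r=x(r)-x(0)$ and $S_k(r)=\mathbb E|Y_r|^k$. The delays are consecutive multiples of a sampling interval $h$, taken in either order and not exceeding $L$. For such signals, stationarity makes $\Sigma$ small automatically.

**Result 2.** *Suppose that the sampled increments are ergodic, and that for some $2\le\mu\le4$ and $1<\zeta<2$,*

$$S_\mu(s)\le Ks^\zeta\qquad(0<s\le L). \tag{15}$$

*Use equal weights, and let the record length tend to infinity. Then, almost surely, each $p_n$ converges in $L^1$ to the true increment law smoothed by $\kappa_\epsilon$, and*

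$$\limsup\ \max_nV(p_n,q_n)\le C_\zeta\Big(\frac{KL\,h^{\zeta-1}}{\epsilon^\mu}+\frac hL\Big), \tag{16}$$

*where $C_\zeta$ depends only on $\zeta$.*

The convergence of $p_n$ follows from the ergodic theorem, the equicontinuity of the $p_n$ and Scheffé's lemma. Put $\lambda(s)=\mathbb E\chi(Y_s/\epsilon)$. Since $\chi(u)\le|u|^\mu$, we have $\lambda(s)\le Ks^\zeta/\epsilon^\mu$. Each $\Delta_n$ is, up to sign, an increment over $h$. Hence $\Lambda$ tends to $N\lambda(h)$, with $N\le L/h$.

By (7), the limit of $\Sigma$ can be computed from the true smoothed pdf's. Let $\psi(r)$ be the square root of the one at delay $r$. We claim that

$$\|\psi(r+2s)-2\psi(r+s)+\psi(r)\|_2\le6\sqrt{\lambda(s)}. \tag{17}$$

Take $\epsilon=1$ again, and put $\xi=x(0)-x(-s)$ and $\eta=x(r+s)-x(r)$. The variables $Y_r$, $Y_r+\xi$, $Y_r+\eta$ and $Y_r+\xi+\eta$ are increments over $r$, $r+s$, $r+s$ and $r+2s$. Let $\bar\xi$ and $\bar\eta$ be $\xi$ and $\eta$ clipped to $[-1,1]$, and define

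$$P(y;u,v)=\mathbb E\,\kappa(y-Y_r-u\bar\xi-v\bar\eta),\qquad 0\le u,v\le1.$$

Denote by $\langle\cdot\rangle_P$ the corresponding conditional average. By (2) and Hölder's inequality,

$$\big|\partial_u\partial_v\sqrt P\big|=\Big|\frac{P_{uv}}{2P^{1/2}}-\frac{P_uP_v}{4P^{3/2}}\Big|\le\frac34\sqrt P\,\langle\bar\xi^4\rangle_P^{1/4}\langle\bar\eta^4\rangle_P^{1/4}.$$

The $L^2$ norm of the right side is at most $\frac34(\mathbb E\bar\xi^4\,\mathbb E\bar\eta^4)^{1/4}\le\frac34\sqrt{\lambda(s)}$. Integration over the unit square gives the same bound for the alternating sum of $\sqrt P$ at the four corners.

Removing the clipping changes $P$ at three of the corners, by at most $2\lambda(s)$, $2\lambda(s)$ and $4\lambda(s)$ in $L^1$. Since $\|\sqrt p-\sqrt q\|_2^2\le\|p-q\|_1$, this adds at most $(2\sqrt2+2)\sqrt{\lambda(s)}$, and (17) follows.

We pass from second to first differences by the classical dyadic argument [Zygmund, 1945]. With $d(s)=\psi(r+s)-\psi(r)$,

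$$d(h)=2^{-k}d(2^kh)-\sum_{j=0}^{k-1}2^{-j-1}\big[d(2^{j+1}h)-2d(2^jh)\big].$$

Choose $k$ such that $L<2^kh\le2L$. Using $\|d\|_2\le\sqrt2$ and (17), we obtain

$$\|d(h)\|_2\le\frac{\sqrt2\,h}{L}+\frac{3}{1-2^{\zeta/2-1}}\Big(\frac{Kh^\zeta}{\epsilon^\mu}\Big)^{1/2}.$$

By (5), each term of the limit of $\Sigma$ is at most $2\|d(h)\|_2^2$. Result 1 then gives (16). ∎

Now let $h$ and $\epsilon$ tend to zero with $h^{\zeta-1}/\epsilon^\mu\to0$. At any fixed delay on the grids, the FPE solution converges to the *unsmoothed* law of the increment. The convergence is weak in general, and in $L^1$ if that law has a density.

Fractional Brownian motion satisfies (15) for every $H>1/4$, and in particular for $H=0.36$. For $H<1/2$, the mean diffusion coefficient per unit delay, $S_2(h)/2h$, diverges as $h\to0$. The FPE solutions thus converge although the Kramers-Moyal coefficients have no limit.

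*The condition $\zeta>1$ is sharp.* A Poisson process of unit rate satisfies (15) with $\zeta=1$. For delays increasing from zero, its exact coefficients are $D^{(1)}=h$ and $D^{(2)}=(h+h^2)/2$. As $h\to0$ at fixed $\epsilon$, the solution tends to a smoothed Gaussian law. This differs from the smoothed Poisson law because $\hat\kappa$ has no zero.

We turn to the functional forms found for the LWP,

$$\hat a_n(y)=-\gamma_ny,\qquad \hat b_n(y)=\beta_n(y-c_n)^2+\alpha_n, \tag{18}$$

with $\gamma_n,\alpha_n>0$ and $\beta_n\ge0$. For a step $\Delta=Y_{r-h}-Y_r$, stationarity gives $\mathbb E\Delta^2=S_2(h)$. Expanding $\mathbb E(Y_r+\Delta)^2=S_2(r-h)$, as is customary for multiscale correlations [Benzi et al., 1999], fixes the least squares value of the drift:

$$\gamma=-\frac{\mathbb E[Y_r\Delta]}{S_2(r)}=\frac{S_2(r)-S_2(r-h)+S_2(h)}{2S_2(r)}. \tag{19}$$

If $S_2\propto r^{2H}$ and $h\ll r$, the drift per unit logarithmic delay is $\gamma r/h\simeq H+\frac12(r/h)^{1-2H}$. For $H<1/2$ it grows with the scale, as Renner et al. [2002] observed in turbulence. The restoring force is then strong enough to erase errors, which yields a bound that needs no condition such as (15).

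Let $W(p,q)=\sup\{\int\phi\,(p-q):|\phi'|\le1\}$ be the Wasserstein distance. Put $\Omega_n=|\hat a_n|+|\hat b_n'|+\hat b_n/\epsilon$, and

$$\begin{aligned}R_n={}&\frac{\mathrm E|\Delta_n|^3}{6\epsilon^2}+\frac1\epsilon\,\mathrm E\Big[|\Delta_n|\int_0^1(\Omega_n*\kappa_\epsilon)(Y_n+v\Delta_n)\,dv\Big]\\&+\Big\|(D^{(1)}_n-\hat a_n)p_n-\big[(D^{(2)}_n-\hat b_n)p_n\big]'\Big\|_1 .\end{aligned} \tag{20}$$

The three terms measure the truncation, the finite step and the misfit of (18).

**Result 3.** *For every record, let $q$ solve (4) with the coefficients (18), starting from any pdf $q_0$ with a finite first moment. Then*

$$W(p_n,q_n)\le e^{-(\gamma_0+\dots+\gamma_{n-1})}\,W(p_0,q_0)+\max_{j<n}\frac{R_j}{\gamma_j}. \tag{21}$$

Consider one step and take $f=p_n+\theta(p_{n+1}-p_n)$. By (12) with $u=\Delta$, rescaled to the kernel $\kappa_\epsilon$, this pdf satisfies (9) with the coefficients $\hat a,\hat b$. The residual flux $J$ is the sum of three parts: the average of the cubic remainder in (12), the expression under the norm in (20), and

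$$\theta\big\{-\hat a\,(p_{n+1}-p_n)+[\hat b\,(p_{n+1}-p_n)]'\big\}.$$

By (2), the cubic remainder has $L^1$ norm at most the first term of (20). Both $|p_{n+1}-p_n|$ and $\epsilon|p_{n+1}'-p_n'|$ are bounded by

$$\frac1\epsilon\,\mathrm E\Big[|\Delta|\int_0^1\kappa_\epsilon(y-Y-v\Delta)\,dv\Big],$$

which gives the second term. Hence $\|J\|_1\le R_n$.

The FPE is equivalent to the Itô-Langevin equation $dZ=-\gamma Z\,d\theta+\sqrt{2\hat b(Z)}\,dB$, where $B$ is a Brownian motion. Its coefficients have bounded derivatives, so $Z$ depends smoothly on its starting point $y$ [Kunita, 1990]. The derivative $\partial_yZ_\theta$ solves the linearized equation. It equals $e^{-\gamma\theta}$ times a positive martingale of mean one.

Take $\phi$ smooth, with $\phi'$ compactly supported and $|\phi'|\le1$. Such functions suffice to compute $W$. Then $u_\theta(y)=\mathbb E[\phi(Z_{1-\theta})\mid Z_0=y]$ solves the backward equation and satisfies $|u_\theta'|\le e^{-\gamma(1-\theta)}$. Differentiating $\int u_\theta f$ gives

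$$\int\phi\,(p_{n+1}-q_{n+1})=\int u_0\,(p_n-q_n)+\int_0^1\!\!\int Ju_\theta'\,dy\,d\theta .$$

The boundary terms vanish because $f$ and $J$ decay exponentially. Therefore

$$W(p_{n+1},q_{n+1})\le e^{-\gamma_n}W(p_n,q_n)+(1-e^{-\gamma_n})\,R_n/\gamma_n ,$$

and (21) follows by induction. ∎

To see the size of (21), consider a long ergodic record with finite third moments, a fixed $\epsilon$ and a fixed range of delays away from zero. If $S_2$ is increasing and concave, (19) makes $\gamma_n$ of order $S_2(h)$. Suppose that the other fitted coefficients are no larger, so that $\Omega_n\le CS_2(h)(1+y^2)$. By Hölder's inequality and $S_3^{1/3}\le S_3/S_2$, the first two terms of (20) then contribute $O(S_3(h)/S_2(h))$ to (21). For a self-similar signal this is $O(h^H)$, for *every* $0<H\le1/2$. What remains is the misfit, divided by the size of the coefficients.

There remains the origin of the heavy tails. An equation of the form (18) with fixed coefficients keeps all moments finite over a finite range of $\tau$, if they are finite initially. It cannot by itself create a power law. For $H<1/2$, however, the sum of the $\gamma_n$ diverges as $h\to0$, and the pdf is pinned to the equilibrium of the FPE. The next statement makes this exact, without any smoothing.

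**Result 4.** *Let the signal have stationary increments and finite third moments, with $h/S_2(h)\to0$ and $S_3(h)/S_2(h)\to0$ as $h\to0$. Let $G,\alpha,\beta>0$ and $c$ be continuous functions of $r\in(\ell,L)$, and put $Q=\beta(y-c)^2+\alpha$. With $\Delta=Y_{r-h}-Y_r$, suppose that*

$$\int_\ell^L\mathbb E\left(\left|\frac{\mathbb E[\Delta\mid Y_r]}{S_2(h)}+GY_r\right|+\left|\frac{\mathbb E[\Delta^2\mid Y_r]}{2S_2(h)}-Q(Y_r)\right|\right)dr\to0. \tag{22}$$

*Then at every delay in $(\ell,L)$ the increment has the Pearson type IV pdf*

$$p(y,r)=C(r)\,Q^{-1-G/2\beta}\exp\Big[-\frac{Gc}{\sqrt{\alpha\beta}}\arctan\Big(\sqrt{\beta/\alpha}\,(y-c)\Big)\Big]. \tag{23}$$

*Its tails decay as $|y|^{-2-G/\beta}$, and the ratio $G/\beta$ does not depend on the delay.*

Take smooth, compactly supported functions $\phi(y)$ and $\omega(r)$, the latter supported in $(\ell,L)$. A shift of the integration variable gives

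$$\int\omega(r)\,\mathbb E[\phi(Y_{r-h})-\phi(Y_r)]\,dr=\int[\omega(r+h)-\omega(r)]\,\mathbb E\phi(Y_r)\,dr=O(h).$$

By Taylor's formula, the left side also equals

$$\int\omega\,\mathbb E\big[\Delta\,\phi'(Y_r)+\tfrac12\Delta^2\phi''(Y_r)\big]dr+O(S_3(h)).$$

Divide by $S_2(h)$ and use (22). In the limit, $\int\omega\,\mathbb E[-GY_r\phi'(Y_r)+Q(Y_r)\phi''(Y_r)]\,dr=0$.

The law $m_r$ of $Y_r$ is weakly continuous in $r$, because $S_3(h)\to0$. The expectation therefore vanishes at each $r$. In the sense of distributions, this says that $(Qm_r)'+Gy\,m_r$ is constant in $y$. Both $Qm_r$ and $y\,m_r$ have finite total variation, so testing against wider and wider bump functions shows that the constant is zero. Solving this first order equation gives (23).

By (23), $S_k(r)$ is finite exactly when $k<1+G(r)/\beta(r)$. On the other hand, stationarity and the triangle inequality show that the real numbers $r$ with $\mathbb E|Y_r|^k<\infty$ form an additive group. If $G/\beta$ took two different values, then for an intermediate $k$ this group would contain an interval and yet omit some delay. That is impossible. ∎

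Pearson laws are the familiar equilibria of (18) [Wong, 1964], and the argument is akin to that of Pope and Ching [1993] for stationary signals. Here the equilibrium relation holds although the pdf changes with the delay.

The hypotheses of Result 4 can be met. Take $x=\sqrt U\,B_H$, where $B_H$ is a fractional Brownian motion with $H<1/2$, and $U$ is an independent inverse gamma variable of shape $\nu/2>3/2$. The pair $(Y_r,\Delta)$ is bivariate Student, and its conditional moments give (22) for any $\ell>0$, with

$$G=\frac1{2S_2(r)},\qquad Q=\frac{\nu-2+y^2/S_2(r)}{2(\nu-1)}.$$

## 3 Conclusions

The FPE for increment pdf's has been regarded as a consequence of a Markovian cascade. It is shown here to hold for any record, with the error (8). The relevant truncation criterion is the dimensionless number $\Lambda$, taken together with $\Sigma$, and both can be evaluated from the data. For ergodic signals obeying (15), the method is consistent whatever their memory. Agreement between computed and measured single-delay pdf's is therefore no evidence for the Markov property.

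For the LWP, two consequences can be tested. First, the ratio of the coefficients published by Ivanova and Ausloos [2002], $0.0078/0.00259$, would give in (23) a tail exponent close to 5 at all delays. This value is only indicative, since those coefficients were estimated with $h=r/2$, far from the limit in (22). Second, at $h=r/2$, Eq. (19) forces $\gamma=1/2$ for every signal with stationary increments. That is about $0.72$ per unit logarithmic delay. The published value $0.0078$ must therefore involve another normalization, or a regression that is not linear over the whole range.

The limits of these results should be stated. The constants in (8) are not optimized, and may be too large to be informative for a few tens of delays. Condition (15) has not been checked on the LWP record. Above all, only single-delay pdf's are controlled. The Langevin equation need not reproduce the correlations between delays, so its use in forecasting requires separate evidence.
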